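\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ka}{\kappa_{\rm aux}}

\begin{document}

\title{Stationary nonclassical microwave radiation from the parametric dynamical Casimir effect at arbitrarily weak optomechanical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casimir photons in an optomechanical circuit in the reversed-dissipation regime were recently predicted to show sub-Poissonian statistics, quadrature squeezing and a negative Wigner function. The predicted features are transient, and their coexistence needs a single-photon coupling $g_0$ about ten times the cavity decay rate $\kappa$. We show that all three can hold permanently, for any $g_0>0$ and any mechanical heating rate, if the cavity frequency and the mechanical spring are modulated strongly and rapidly enough. The radiation pressure of the Casimir photons then gives a cubic coupling that outgrows the noise accompanying it. We solve the period-averaged three-mode master equation exactly, with photon loss and thermal noise included. Its unique stationary state is Wigner negative, squeezed and sub-Poissonian for suitable drives whenever the auxiliary mode decays at a rate $\ka\ge5\kappa$. For $\ka\ge35\kappa$ we obtain a Wigner negativity above $0.10$, more than $5.1$~dB of squeezing and a Mandel parameter below $-0.69$, together and at every instant. As $\ka/\kappa$ grows, the negativity and the squeezing become unbounded and the Mandel parameter approaches $-1$. No measurement, squeezed input or additional nonlinear element is used. The cost lies in the strength and bandwidth of the modulations.
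\end{abstract}

\maketitle

\section{Introduction}

A resonator whose frequency changes nonadiabatically turns vacuum fluctuations into photon pairs. This dynamical Casimir effect (DCE) \cite{Moore,Dodonov} has been observed in superconducting circuits \cite{Wilson,Lahteenmaki}. The radiation is squeezed, but it is Gaussian, so a nonlinearity is needed to make its Wigner function negative.

Optomechanical systems (OMSs) supply such a nonlinearity through radiation pressure. In the reversed-dissipation regime (RDR), a strongly damped auxiliary mode also turns the mechanical oscillator (MO) into a cold reservoir for the cavity \cite{Nunnenkamp,Toth}. Solki \textit{et al.}~\cite{Solki} combined these ingredients in an effective model with a pair-creation term and an induced Kerr term. Their simulations show a Mandel parameter that dips to $-0.5$, squeezing of up to $4.3$~dB ($5$~dB in a super-Poissonian regime), and Wigner negativity. All three vanish at long times. Their coexistence is found at $g_0\approx10\kappa$, four orders of magnitude above the coupling of the device considered. The loss of negativity is unavoidable for a Kerr oscillator with coherent and two-photon driving and single-photon loss, whose stationary Wigner function is nonnegative \cite{Kheruntsyan,Roberts}.

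Two lines of earlier work bear on these limitations. The first amplifies weak nonlinearities by Gaussian operations. Parametric driving of the MO gives photon blockade and, in a pulsed protocol, Wigner negativity at $g_0<\kappa$ \cite{Lemonde}. Related schemes cancel the amplified noise with a squeezed reservoir \cite{Lu,Yin}. Modulated squeezing can amplify both quadratures of a mode \cite{Arenz}, and nonlinear terms can be made to grow faster than linear loss \cite{Yanagimoto1,Yanagimoto2,Tiwari1,Tiwari2}. That principle, which we use, has been applied to gates and finite-time state preparation. The Fock states obtained from a weak Kerr term in Ref.~\cite{Lingenfelter} are also transient.

The second line stabilizes nonclassical states by dissipation. Schemes based on radiation pressure give Wigner-negative mechanical states when $g_0$ is comparable to or larger than $\kappa$ \cite{Qian,Hauer}. Houhou \textit{et al.}~\cite{Houhou} showed that an intrinsic position-squared coupling can stabilize a mechanical cubic phase state, and they treated the noise numerically; see also Refs.~\cite{Brunelli,Adnane}. Our effective Hamiltonian is of their type, with the roles of field and MO exchanged.

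In this paper we synthesize that Hamiltonian from ordinary radiation pressure and the DCE, in such a way that the added noise can be made as small as desired. We then find the stationary state exactly in the presence of all the noise sources. Let $\mathcal W$ be the Wigner negativity, $S$ the squeezing and $Q$ the Mandel parameter of the intracavity field. Our main result concerns the stationary state of the period-averaged model defined in Sec.~\ref{sec:model}. \emph{For every $g_0>0$, every mechanical frequency and every heating rate, the drives can be chosen so that, at all times,}
\begin{enumerate}
\item[(i)] $\mathcal W>0$, $S>0$ and $Q<0$, \emph{if} $\ka\ge5\kappa$;
\item[(ii)] $\mathcal W>0.10$, $S>5.1$~dB and $Q<-0.69$, \emph{if} $\ka\ge35\kappa$;
\item[(iii)] $\mathcal W$ \emph{and} $S$ \emph{exceed any given value and} $Q$ \emph{is within any given distance of} $-1$, \emph{if} $\ka/\kappa$ \emph{is large enough.}
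\end{enumerate}
The only device parameter in these conditions is the ratio $\ka/\kappa$, which measures the depth of the RDR. To our knowledge, neither a stationary Wigner-negative cavity state at arbitrary $g_0/\kappa$ and heating rate nor the exact solution below has been given before.

Section~\ref{sec:model} introduces the model and its solution. Sections~\ref{sec:photons}--\ref{sec:wigner} treat photon generation, squeezing and counting statistics, and Wigner negativity, and they establish (i)--(iii). Section~\ref{sec:exp} discusses the resources required, and Sec.~\ref{sec:end} concludes. The derivations are in the appendices.

\section{Model and effective Hamiltonian}\label{sec:model}

We consider the circuit of Refs.~\cite{Toth,Solki}. A primary mode $a=(q+ip)/\sqrt2$ and an auxiliary mode $a_s$ couple to a MO with frequency $\omega_m$ and quadratures $[x,p_m]=i$. In the frames rotating at the two cavity frequencies ($\hbar=1$),
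\begin{align}
H={}&\frac{\omega_m}{2}p_m^2+\frac{\omega^2(t)}{2\omega_m}x^2
-\sqrt2g_0\,(a^\dagger a+a_s^\dagger a_s)\,x+\chi(t)q^2\nonumber\\
&+F(t)x+i\big[E(t)a^\dagger+E_s(t)a_s^\dagger-{\rm H.c.}\big],\label{H}\\
\dot\rho={}&-i[H,\rho]+\kappa\D[a]\rho+\ka\D[a_s]\rho+2\gamma_{\rm th}\D[x]\rho,\label{ME}
\end{align}
where $\D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. Both cavity baths are in the ordinary vacuum. The last term is the thermal force noise in the usual high-$Q$ limit, which neglects the intrinsic damping $\gamma_m$ and keeps the heating rate $\gamma_{\rm th}=\gamma_m\bar n_m$.

All controls are Gaussian. They are the coherent drives $E$ and $E_s$, a force $F$, a modulated spring $\omega^2(t)$, and the DCE term $\chi q^2$. This term is the resonant part of a modulation $\chi(t)(1+2\cos2\omega_ct)$ of the primary frequency $\omega_c$.

\subsection{Modulation protocol}

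Let $\Omega$ be the modulation frequency, and let an overbar denote a time average. For an amplitude $A_0$ and an integer $m\ge1$, define
\begin{gather}
A^2(t)=A_0^2\cos^{2m}(2\Omega t)+\delta^2,\qquad
\theta(t)=\int_0^t\frac{\omega_m\,dt'}{A^2(t')},\nonumber\\
\omega^2(t)=\frac{\omega_m^2}{A^4}-\frac{\ddot A}{A},\qquad u+iv=Ae^{i\theta}.\label{spring}
\end{gather}
Here $\delta>0$ is the unique solution of $\omega_m\overline{A^{-2}}=\Omega$. In this Ermakov parametrization \cite{Lewis}, $u$ and $v$ solve the classical equation of the MO. The DCE modulation is
\begin{equation}
\chi=-\dot h/2,\qquad h(t)=h_0\sin^{m'}(\Omega t/2),\quad m'\text{ odd}.\label{h}
\end{equation}
We pass to canonical pairs $(X_j,P_j)$ that move with the Gaussian dynamics:
\begin{gather}
q=\alpha_q+e^{r}X_1,\qquad p=\alpha_p+e^{-r}P_1+he^{r}X_1,\nonumber\\
x=uX_2+vP_2,\qquad p_m=(\dot uX_2+\dot vP_2)/\omega_m,\nonumber\\
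a_s=\beta+(X_3+iP_3)/\sqrt2 .\label{frame}
\end{gather}
The parameter $r\ge0$ is free, and the classical amplitudes are
\begin{gather}
\alpha_p=\alpha_0+ce^{r}\cos\Omega t,\qquad
\alpha_q=-h\alpha_p-ce^{-r}\sin\Omega t,\nonumber\\
\beta=-ic\,e^{i\Omega t}/\sqrt2 .\label{amps}
\end{gather}
Appendix~\ref{app:frame} gives the drives that produce them. It also shows that averaging Eq.~\eqref{ME} over the modulation yields
\begin{align}
H_{\rm eff}={}&G(X_1P_2-P_1X_2+X_2P_3-P_2X_3)\nonumber\\
&+\mu GX_1^2X_2,\label{Heff}\\
\dot\rho={}&-i[H_{\rm eff},\rho]+\kappa\D[c_1]\rho+\ka\D[c_3]\rho\nonumber\\
&+d_c\D[X_1]\rho+d_m\big(\D[X_2]+\D[P_2]\big)\rho,\label{MEeff}
\end{align}
with $c_1=(e^rX_1+ie^{-r}P_1)/\sqrt2$ and $c_3=(X_3+iP_3)/\sqrt2$. The coupling $G$ and the cubicity $\mu$ are set independently by $c$ and $h_0$. The modulations add noise at the rates
\begin{equation}
d_c=\frac{\kappa\mu G}{\sqrt2\,g_0B},\qquad d_m=\gamma_{\rm th}\overline{A^2},\qquad
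B=-\frac{\overline{h^2u}}{\overline{h^2}}.\label{noise}
\end{equation}

The bare coupling and the temperature enter Eq.~\eqref{MEeff} only through $d_c$ and $d_m$. The first is controlled by the \emph{peak} mechanical amplification, provided $h$ is concentrated on a peak. The second is controlled by the \emph{mean-square} amplification. Tall, narrow peaks therefore suppress both. More precisely, at fixed $G$, $\mu$ and $r$, taking $A_0$, $m$, $m'$ and $\Omega$ large, in this order, gives
\begin{equation}
d_c\to0,\qquad d_m\to0\qquad\text{for any }g_0>0,\ \omega_m,\ \gamma_{\rm th}\label{limit}
\end{equation}
(Appendix~\ref{app:frame}).

The averaging is the rotating-wave approximation of this problem. Appendix~\ref{app:avg} bounds the trace-norm distance between the solutions of Eqs.~\eqref{ME} and \eqref{MEeff} by $C(1+\kappa t)/\Omega$, with $C$ independent of $\Omega$ and $t$. The full dynamics thus follows the averaged one for any prescribed number of relaxation times when $\Omega$ is large. Stationary quantities, including the moments in $S$ and $Q$, refer to Eq.~\eqref{MEeff}.

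\subsection{Exact stationary solution}

The three positions $X_j$ commute and obey closed linear equations, so they behave as classical variables in the sense of Ref.~\cite{Tsang}. They follow the Ornstein--Uhlenbeck process
\begin{gather}
d\xi_j=(M\xi)_j\,dt+\sqrt{D^X_j}\,dB_j,\label{OU}\\
M=\begin{pmatrix}-\kappa/2&-G&0\\G&0&-G\\0&G&-\ka/2\end{pmatrix},\nonumber
\end{gather}
with independent Wiener processes $B_j$ and $D^X=(\kappa e^{-2r}/2,\,d_m,\,\ka/2)$. Put $f_j(\tau)=(e^{M\tau})_{1j}$, take $\xi$ stationary, and define
\begin{equation}
Y=\int_{-\infty}^0\! f_1(-t)\Big[\Big(\frac\kappa2\xi_1^2-D_1^X\Big)dt-2\sqrt{D_1^X}\,\xi_1\,dB_1\Big].\label{Y}
\end{equation}
Appendix~\ref{app:sol} shows that every initial state relaxes under Eq.~\eqref{MEeff} to the same state. The Wigner function of the primary mode in that state is
\begin{equation}
W(X,P)=\E\big[\delta(X-\xi_1(0))\,K(P-\mu X^2-\mu Y)\big],\label{W}
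\end{equation}
where
\begin{gather}
K(y)=\ell^{-1}e^{-s^3/3+sz}\Ai(z),\qquad z=s^2-y/\ell,\nonumber\\
\ell=(\mu\eta/4)^{1/3},\qquad s=\sigma^2/2\ell^2 .\label{K}
\end{gather}
Without loss and noise, $Y=0$, and Eq.~\eqref{W} reduces to the known Airy form of the cubic phase state \cite{MooreFilip}.

The parameters are governed by one number, $\varepsilon=\kappa\int_0^\infty f_1^2d\tau$, the weight of the primary mode's own bath in its fluctuations. It satisfies (Appendix~\ref{app:par})
\begin{equation}
\frac{\varepsilon}{1-\varepsilon}=\frac{\kappa}{\ka}+\frac{\kappa(\kappa+\ka)}{4G^2}.\label{eps}
\end{equation}
Any $\varepsilon$ between $\kappa/(\kappa+\ka)$ and $1$ can be selected through $G$. We shall use only $\varepsilon<2/3$, for which $\eta>0$ below. With $I=(1-\varepsilon)(\ka^{-1}+\ka/4G^2)$,
\begin{align}
V\equiv\Var X_1&=\tfrac12(1-\varepsilon+\varepsilon e^{-2r})+d_mI,\label{V}\\
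\sigma^2&=\tfrac12(1-\varepsilon+\varepsilon e^{2r})+d_mI+d_c\varepsilon/\kappa,\label{sigma}\\
\eta&=1-\frac{3\kappa}{2}\int_0^\infty\! f_1^3d\tau,\quad |\eta-1|\le\frac{3\varepsilon}2 .\label{eta}
\end{align}
The variance $\nu=\Var Y$ is independent of $\mu$ and $d_c$, is a polynomial in $d_m$, and obeys
\begin{equation}
\sqrt\nu\le e^{-r}\sqrt\varepsilon+\varepsilon/2\qquad(d_m=0).\label{nu}
\end{equation}

\section{Generation of Casimir photons}\label{sec:photons}

We modulate the resonator, whereas Ref.~\cite{Solki} modulates the frequency of the drive. The change is necessary. For $\chi=0$, the only term of Eq.~\eqref{H} that fails to commute with $n=a^\dagger a$ is the drive. If $|E(t)|=E_L$, then for any time-dependent phase of $E$,
\begin{equation}
\frac{d\langle n\rangle}{dt}\le-\kappa\langle n\rangle+2E_L\sqrt{\langle n\rangle}.
\end{equation}
Starting from the vacuum, $\langle n\rangle\le(2E_L/\kappa)^2(1-e^{-\kappa t/2})^2$, which vanishes with $E_L$. The pair-creation term of Ref.~\cite{Solki} is independent of $E_L$, so it cannot arise from modulating the drive alone. We compare with that work as an effective model of a parametrically pumped cavity.

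In our stationary state $X_1$ and $P_1$ are uncorrelated, because $Y$ is even under reversal of the noise. Equation~\eqref{frame} then gives
\begin{gather}
\langle n\rangle-|\langle a\rangle|^2=\tfrac12\big(e^{2r}V+e^{-2r}\Var P_1-1\big)+n_{\rm Cas}(t),\nonumber\\
n_{\rm Cas}(t)=\tfrac12e^{2r}Vh^2(t).
\end{gather}
The term $n_{\rm Cas}$ counts the photons added by the DCE, which come in one pulse per period $2\pi/\Omega$. In terms of it,
\begin{equation}
\mu G=\sqrt2\,g_0B\,\overline{n_{\rm Cas}}/V,\qquad d_c=\kappa\,\overline{n_{\rm Cas}}/V .
\end{equation}
The cubic coupling is thus the radiation pressure of the Casimir photons, and $d_c$ is the noise caused by their loss. The ratio of the two is $\sqrt2g_0B/\kappa$, which the mechanical amplification can make large.

\section{Quadrature squeezing and counting statistics}\label{sec:sq}

Consider the orthogonal laboratory quadratures
\begin{equation}
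\tilde p=\frac{p-hq}{\sqrt{1+h^2}},\qquad \tilde q=\frac{q+hp}{\sqrt{1+h^2}},
\end{equation}
and the squeezing $S=-10\log_{10}(2\Var\tilde p)$. By Eq.~\eqref{frame}, $\Var\tilde p=e^{-2r}\Var P_1/(1+h^2)$. The kernel $K$ has zero mean and variance $\sigma^2$, so Eq.~\eqref{W} gives $\Var P_1=\sigma^2+\mu^2\Var[\xi_1^2(0)+Y]$. Since $\Var\xi_1^2=2V^2$, the triangle inequality yields
\begin{equation}
2\Var\tilde p\le\Delta\equiv2e^{-2r}\big[\sigma^2+\mu^2(\sqrt2\,V+\sqrt\nu)^2\big].\label{Delta}
\end{equation}
Hence $S\ge-10\log_{10}\Delta$ at every instant.

The carrier amplitude $\alpha_0$ does not appear in Eq.~\eqref{MEeff}. By Eq.~\eqref{amps}, it shifts $\tilde p$ by $\alpha_0\sqrt{1+h^2}$ and leaves $\tilde q$ unchanged. Writing $\tilde p=\alpha_0\sqrt{1+h^2}+p'$, we have
\begin{equation}
n=\tfrac12\alpha_0^2(1+h^2)+\alpha_0\sqrt{1+h^2}\,p'+\tfrac12(\tilde q^2+p'^2-1).
\end{equation}
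The moments of $\tilde q$ and $p'$ are finite and independent of $\alpha_0$. The Mandel parameter is therefore
\begin{equation}
Q=\frac{\Var n}{\langle n\rangle}-1\le\Delta-1+O(1/\alpha_0),\label{Q}
\end{equation}
uniformly in $t$ and in large $\Omega$. The sub-Poissonian statistics are those of a bright amplitude-squeezed field, not of photon blockade.

\section{Nonclassicality in phase space}\label{sec:wigner}

As in Ref.~\cite{Solki}, we use the negativity \cite{Kenfack}
\begin{equation}
\mathcal W=\iint\big(|W|-W\big)\,dX\,dP .
\end{equation}
The map \eqref{frame} is affine and area preserving, so $\mathcal W$ has the same constant value in the laboratory frame. Appendix~\ref{app:neg} derives three facts from Eq.~\eqref{W}. First, $\mathcal W>0$ if some $\tau$ with $0<\tau\sqrt{2\nu}<1$ satisfies
\begin{equation}
\frac{\mu^2\nu}{(1-\tau\sqrt{2\nu})^2}<\frac{\eta\tau}{2}-\sigma^2 .\label{crit}
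\end{equation}
Second,
\begin{equation}
\mathcal W\ge0.919\,e^{-s^3/3-3.273s}-\frac{2\mu^2\nu}{\pi\sigma^2}.\label{lobe}
\end{equation}
Third,
\begin{equation}
1+\mathcal W\ge e^{-s^3/3}\!\int\! e^{sz}|\Ai(z)|\,dz-\mu\sqrt\nu\,\|K'\|_1 .\label{all}
\end{equation}

We can now prove (i)--(iii). The expressions in Eqs.~\eqref{Delta} and \eqref{crit}--\eqref{all} are continuous in $d_c$ and $d_m$. By Eq.~\eqref{limit}, it suffices to establish strict inequalities at $d_c=d_m=0$, where $V\le1/2$. The carrier $\alpha_0$ is then chosen large enough in Eq.~\eqref{Q}.

\textit{Case (i).} For $\ka\ge5\kappa$ we may take $\varepsilon=0.17$. At $r=0$ we have $\sigma^2=1/2$, $\sqrt\nu<0.498$ and $\eta\ge0.745$, so
\begin{equation}
2\sigma^2\sqrt{2\nu}<0.705<\eta .
\end{equation}
This persists for small $r>0$. Fix such an $r$ and a $\tau$ between $2\sigma^2/\eta$ and $1/\sqrt{2\nu}$. For small $\mu>0$, Eq.~\eqref{crit} holds, and
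$\Delta=\varepsilon+(1-\varepsilon)e^{-2r}+O(\mu^2)<1$.

\textit{Case (ii).} For $\ka\ge35\kappa$ we may take $\varepsilon=0.028$. Choose $\mu=2$ and $e^{2r}=20$. Then
\begin{gather}
\sigma^2=0.766,\qquad \sqrt\nu<0.05142,\qquad\eta\ge0.958,\nonumber\\
\ell^3\ge0.479,\qquad s<0.626 .
\end{gather}
Equation~\eqref{lobe} gives $\mathcal W>0.1091-0.0088>0.10$. Equation~\eqref{Delta} gives $\Delta<0.307$, and hence $S>5.1$~dB and $Q<-0.69$. These all-time values of $S$ and $Q$ improve on the transient extremes of Ref.~\cite{Solki}.

\textit{Case (iii).} Fix $\mu$, set $e^{2r}=\varepsilon^{-1/2}$, and let $\varepsilon\to0$, which is possible as $\ka/\kappa\to\infty$. Then $\sigma^2\to1/2$, $\eta\to1$, $\nu\to0$ and $\Delta=O(\sqrt\varepsilon)$. Thus $S\to\infty$ and $Q\to-1$. The last term of Eq.~\eqref{all} vanishes, and $s\to(4\mu^2)^{-1/3}$. Since $\Ai$ is not absolutely integrable, the first term diverges as $s\to0$ by Fatou's lemma. Choosing $\mu$ large at the outset therefore makes $\mathcal W$ as large as desired.

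\section{Experimental requirements}\label{sec:exp}

The device of Ref.~\cite{Toth}, with the parameters quoted in Ref.~\cite{Solki}, has $\ka/\kappa\approx38$ and meets the condition of case (ii). The difficulty is in the controls. To estimate it, take $m=m'=1$ and $G\sim\ka$, so that $B\sim A_0$ and $\overline{A^2}\sim A_0^2$. The two excess terms in Eq.~\eqref{sigma} are then small if
\begin{equation}
A_0\gg\frac{\mu\kappa}{g_0},\qquad \gamma_{\rm th}A_0^2\ll\ka .
\end{equation}
These conditions are compatible when
\begin{equation}
\frac{g_0^2}{\kappa\gamma_{\rm th}}\gg\mu^2\frac{\kappa}{\ka}.\label{coop}
\end{equation}
This is a condition on the single-photon quantum cooperativity, and it allows $g_0\ll\kappa$. Larger $m$ relaxes it by the factor $A_0^2/\overline{A^2}\simeq\sqrt{\pi m}$, at the price of shorter pulses.

Equation~\eqref{ME} must also remain a valid description. The modulation rates have to stay well below the cavity frequencies, and the force noise must not exceed its assumed level over the modulation band. The MO must remain harmonic at the amplified amplitude, and its spring must be inverted during part of each cycle.

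For the device of Ref.~\cite{Toth} at $10$~mK, $g_0^2/\kappa\gamma_{\rm th}\approx10^{-4}$. The pulses needed there would be too short for Eq.~\eqref{H} to apply, so we do not claim that case (ii) can be realized on that chip. Circuits satisfying Eq.~\eqref{coop} are the natural candidates. Like Ref.~\cite{Solki}, we have characterized the intracavity field. Obtaining the same state as a traveling pulse would require a fast release from the cavity.

\section{Concluding remarks}\label{sec:end}

The parametric DCE in the RDR can sustain Wigner negativity, quadrature squeezing and sub-Poissonian statistics together, as properties of a unique attracting state of the averaged dynamics. Neither a weak single-photon coupling nor mechanical heating prevents this in principle, because both can be traded for stronger and faster Gaussian modulation. What remains in our bounds is $\ka/\kappa$, and all three signatures approach their ultimate limits as this ratio grows.

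The exact solution \eqref{W} also describes cubic phase states stabilized in the presence of loss and heating, and it does so without eliminating any mode. Two open problems are the smallest $\ka/\kappa$ that allows stationary negativity and the least modulation bandwidth needed for a given device.

\appendix

\section{Derivation of the averaged master equation}\label{app:frame}

From Eq.~\eqref{spring}, $z=u+iv$ obeys $\ddot z=-\omega^2(t)z$ and $u\dot v-v\dot u=\omega_m$. Thus Eq.~\eqref{frame} is canonical and solves the free mechanical motion. The term $\chi q^2$ gives $\dot p=\dot hq$, which is solved by the shear in Eq.~\eqref{frame}. With $\alpha=(\alpha_q+i\alpha_p)/\sqrt2$, choose
\begin{gather}
E=\dot\alpha+\kappa\alpha/2+i\sqrt2\chi\alpha_q,\qquad E_s=\dot\beta+\ka\beta/2,\nonumber\\
F=\sqrt2g_0(|\alpha|^2+|\beta|^2).
\end{gather}
The drives generate the amplitudes \eqref{amps}, and $F$ cancels their classical radiation pressure. The Hamiltonian in the moving frame is then exactly $-\sqrt2g_0(uX_2+vP_2)N(t)$, with
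\begin{align}
N={}&\alpha_0e^{-r}P_1+c\cos\Omega t\,(P_1-P_3)-c\sin\Omega t\,(X_1-X_3)\nonumber\\
&+\tfrac12\big[e^{2r}X_1^2+(e^{-r}P_1+he^rX_1)^2+X_3^2+P_3^2\big]-1 .
\end{align}
The jump operators become $c_1+ihe^rX_1/\sqrt2$, $c_3$ and $uX_2+vP_2$.

Let $T=2\pi/\Omega$. The function $A$ is even with period $T/4$, so $z(-t)=z^*(t)$ and $z(t+T/4)=iz(t)$. Consequently $z$, $z^2$ and $ze^{i\Omega t}$ have zero average, and $\Lambda=\overline{ze^{-i\Omega t}}$ is real. This gives
\begin{gather}
\overline{u^2}=\overline{v^2}=\overline{A^2}/2,\qquad
\overline{u\cos\Omega t}=\overline{v\sin\Omega t}=\Lambda/2,\nonumber\\
\bar u=\bar v=\overline{uv}=\overline{u\sin\Omega t}=\overline{v\cos\Omega t}=0 .
\end{gather}
On $[0,T/8]$ both $\theta$ and $\Omega t$ lie in $[0,\pi/4]$, so $\Lambda\ge\bar A/\sqrt2>0$. Terms linear in $h$ average to zero because $h(t+T)=-h(t)$, and $\overline{h^2v}=0$ by parity. What remains is Eqs.~\eqref{Heff} and \eqref{MEeff}, with
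\begin{gather}
G=\frac{g_0c\Lambda}{\sqrt2},\qquad \mu G=-\frac{g_0e^{2r}}{\sqrt2}\,\overline{h^2u},\nonumber\\
d_c=\tfrac12\kappa e^{2r}\overline{h^2},\qquad d_m=\gamma_{\rm th}\overline{A^2}.
\end{gather}
Equation~\eqref{noise} follows.

To prove Eq.~\eqref{limit}, note that $\delta^2\le\omega_m/\Omega$. Let $\Omega\to\infty$ at fixed phase $\phi=\Omega t$. Then $A\to A_0|\cos2\phi|^m$. For $|\phi-\pi|<\pi/4$,
\begin{equation}
\theta-\pi=\frac{\omega_m}{\Omega}\int_\pi^\phi\frac{d\phi'}{A^2}\to0 ,
\end{equation}
so $u\to-A_0|\cos2\phi|^m$ on this interval. The other quarter periods follow by symmetry, and all averages converge by dominated convergence. For large $m'$, the weight $h^2/\overline{h^2}$ concentrates at $\phi=\pi$, and the limiting $B$ tends to $A_0$.

Now choose $A_0$ so that $d_c$ is below a given tolerance whenever $B>A_0/2$. Choose $m$ so that $\gamma_{\rm th}A_0^2\,\overline{\cos^{2m}}$ is below the tolerance, and then $m'$ so that the limiting $B$ exceeds $A_0/2$. Both $d_c$ and $d_m$ are then below the tolerance for all large $\Omega$. Moreover, $u$, $v$, $c$ and $h_0$ stay bounded as $\Omega\to\infty$.

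\section{Error of the averaging}\label{app:avg}

We use the integration-by-parts method of Ref.~\cite{Burgarth}. In the moving frame, the generator $\mathcal L(t)$ is a finite sum of fixed superoperators, polynomial in $X_j$ and $P_j$. Their coefficients have period $2T$ and are bounded uniformly in $\Omega$. The coefficients of $\mathcal S(t)=\int_0^t(\mathcal L-\bar{\mathcal L})dt'$ are therefore $O(1/\Omega)$.

Let $\Phi(t,t')$ be the full propagator, and let $\bar\rho$ be the averaged solution with the same initial state as $\rho$. Differentiating $\Phi(t,t')[1+\mathcal S(t')]\bar\rho(t')$ in $t'$ and integrating gives
\begin{equation}
\rho(t)-\bar\rho(t)=\mathcal S\bar\rho(t)-\int_0^t\!\Phi(t,t')\big(\mathcal S\bar{\mathcal L}-\mathcal L\mathcal S\big)\bar\rho(t')\,dt'.
\end{equation}
The map $\Phi$ is a trace-norm contraction. All unbounded operators act on $\bar\rho$, and by the Cauchy--Schwarz inequality the resulting trace norms are bounded by moments of $\bar\rho$.

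These moments are bounded in time if they are finite initially. To see this, give $X_j$ weight 1 and $P_j$ weight 2. By Eq.~\eqref{FP} below, the moments up to a given weight obey a closed linear system. The linear drift is stable on polynomials of each fixed positive degree, and every other term lowers either the weight or the degree in $P$. The system is thus block triangular with stable blocks, apart from the conserved trace. It follows that $\|\rho-\bar\rho\|_1\le C(1+\kappa t)/\Omega$.

\section{Derivation of the stationary state}\label{app:sol}

Let $U=\mu GX_1^2X_2$ and $D^P=(\kappa e^{2r}/2+d_c,\,d_m,\,\ka/2)$. The three-mode Wigner function obeys
\begin{align}
\partial_tW={}&-\nabla_X\!\cdot\!(MXW)-\nabla_P\!\cdot\![(MP-\nabla U)W]\nonumber\\
&+\tfrac12\sum_j\big(D_j^X\partial_{X_j}^2+D_j^P\partial_{P_j}^2\big)W
-\frac{\mu G}{4}\partial_{P_1}^2\partial_{P_2}W .\label{FP}
\end{align}
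This is exact, since $U$ is cubic. The matrix $M$ is stable: $M+M^T=-{\rm diag}(\kappa,0,\ka)$, and $(0,1,0)^T$ is not an eigenvector of $M$.

Put $R(X,k,t)=\int We^{ik\cdot P}d^3P=\langle X+k/2|\rho|X-k/2\rangle$. In $X$, Eq.~\eqref{FP} becomes the Fokker--Planck equation of the process \eqref{OU} with potential $ik\cdot\nabla U$. In $k$ it is of first order, with characteristics $k(\tau)=e^{M^T\tau}k$. The Feynman--Kac formula gives
\begin{align}
R(X,k,t)={}&e^{-\Psi_t}\!\int\! d^3X'\,R(X',k(t),0)\nonumber\\
&\times\E_{X'}\Big[\delta(X-\xi(t))\,e^{-i\int_0^tk(\tau)\cdot\nabla U(\xi(t-\tau))d\tau}\Big],\nonumber\\
\Psi_t={}&\int_0^t\Big[\tfrac12\sum_jD_j^Pk_j^2(\tau)+\frac{i\mu G}{4}k_1^2(\tau)k_2(\tau)\Big]d\tau ,
\end{align}
where $\E_{X'}$ refers to the process started at $X'$.

As $t\to\infty$, $k(t)\to0$, and $R(\cdot,k(t),0)$ tends in $L^1$ to the initial position density. The process forgets $X'$ exponentially fast. The Weyl characteristic function therefore converges pointwise to a continuous limit that does not depend on the initial state. By the quantum continuity theorem \cite{Cushen}, such convergence implies that the states converge to a state, which is the unique stationary one.

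For the primary mode, take the wave vector to be $(k,0,0)$, so that $k_j(\tau)=kf_j(\tau)$. The functions $f_j$ obey
\begin{gather}
\dot f_1=-\tfrac\kappa2f_1+Gf_2,\qquad \dot f_2=G(f_3-f_1),\nonumber\\
\dot f_3=-Gf_2-\tfrac{\ka}{2}f_3,\label{f}
\end{gather}
with $f(0)=(1,0,0)$. The first equation gives $G\int f_1^2f_2=-\frac13+\frac\kappa2\int f_1^3=-\eta/3$. Hence
\begin{equation}
e^{-\Psi_\infty}=e^{-\sigma^2k^2/2+i\mu\eta k^3/12},\quad \sigma^2=\sum_jD_j^P\!\int_0^\infty\! f_j^2d\tau .\label{Khat}
\end{equation}
This equals $\int K(y)e^{iky}dy$ for the kernel \eqref{K}, as is seen by shifting the contour in the integral representation of $\Ai$.

The random phase is $e^{ikZ}$, with
\begin{equation}
Z=-\mu G\int_{-\infty}^0\big[2f_1(-t)\xi_1\xi_2+f_2(-t)\xi_1^2\big]dt .
\end{equation}
It\^o's formula and Eq.~\eqref{f} give
\begin{align}
d[f_1(-t)\xi_1^2]={}&-G(2f_1\xi_1\xi_2+f_2\xi_1^2)\,dt\nonumber\\
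&+f_1\Big[\big(D_1^X-\tfrac\kappa2\xi_1^2\big)dt+2\sqrt{D_1^X}\,\xi_1dB_1\Big].
\end{align}
Integrating over $t\le0$ yields $Z=\mu[\xi_1^2(0)+Y]$. Inverting the Fourier transform gives Eq.~\eqref{W}.

\section{Parameters of the stationary state}\label{app:par}

Let $I_{jk}=\int_0^\infty f_jf_k\,d\tau$, so that $\varepsilon=\kappa I_{11}$. Integrating $d(f_jf_k)/d\tau$ with Eq.~\eqref{f} gives six linear equations. The diagonal ones give
\begin{equation}
I_{12}=I_{23}=-\frac{1-\varepsilon}{2G},\qquad I_{33}=\frac{1-\varepsilon}{\ka}.
\end{equation}
The off-diagonal ones then give
\begin{equation}
I_{13}=0,\quad I_{22}=I_{33}-\frac{\ka I_{23}}{2G},\quad I_{11}=I_{22}-\frac{\kappa I_{12}}{2G}.
\end{equation}
These imply $I_{22}=I$ and Eq.~\eqref{eps}. Inserting them in $V=\sum_jD_j^XI_{jj}$ and in Eq.~\eqref{Khat} gives Eqs.~\eqref{V} and \eqref{sigma}. Since $e^{M\tau}$ is a contraction, $|f_1|\le1$, which proves the bound in Eq.~\eqref{eta}.

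By Wick's theorem, $\nu$ is a polynomial in the $D_j^X$. Now set $d_m=0$. By the It\^o isometry, the stochastic integral in Eq.~\eqref{Y} has variance $4D_1^XVI_{11}\le\varepsilon e^{-2r}$. Let $\mathcal C$ be the autocovariance of $\xi_1$. The $dt$ integral has variance
\begin{equation}
\frac{\kappa^2}{2}\iint f_1(\tau)f_1(\tau')\,\mathcal C^2(\tau-\tau')\,d\tau\,d\tau'
\le\frac{\kappa^2}{2}I_{11}\!\int\!\mathcal C^2,
\end{equation}
by Young's inequality.

The spectrum of $\xi_1$ is $\sum_jD_j^X|\hat f_j|^2$, where $\hat f_j$ is the Fourier transform of $f_j$. It is bounded pointwise by its value at $r=0$. There the stationary covariance matrix is half the identity, and the autocovariance is $f_1(|\tau|)/2$. Parseval's identity then gives $\int\mathcal C^2\le I_{11}/2$, so the variance above is at most $\varepsilon^2/4$. Adding the two standard deviations proves Eq.~\eqref{nu}.

\section{Bounds on the Wigner negativity}\label{app:neg}

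Integrating Eq.~\eqref{W} along parabolas gives
\begin{equation}
w(y)=\int W(X,y+\mu X^2)\,dX=\E\,K(y-\mu Y).
\end{equation}
Clearly $\|w\|_1\le1+\mathcal W$, and $\mathcal W\ge-2\int_Jw$ for every interval $J$. We shift $y$ so that $Y$ has zero mean.

\textit{Proof of Eq.~\eqref{crit}.} A centered quadratic functional of Gaussian noise can be written as $Y=\sum_j\lambda_j(\zeta_j^2-1)$, with independent standard normal $\zeta_j$ \cite{Janson}. Here $\nu=2\sum_j\lambda_j^2$, so $2|\lambda_j|\le\sqrt{2\nu}$. The Fourier transform of $w$ is therefore analytic for $|{\rm Im}\,k|<1/(\mu\sqrt{2\nu})$.

Suppose $w\ge0$. When the characteristic function of a probability law is analytic in such a strip, the Laplace transform converges there and equals the continuation \cite{Lukacs}. Its logarithm $L(t)=\ln\int we^{ty}dy$ must be convex. However, Eq.~\eqref{Khat} gives
\begin{align}
L''(\tau/\mu)&=\sigma^2-\frac{\eta\tau}{2}+\mu^2\sum_j\frac{2\lambda_j^2}{(1-2\tau\lambda_j)^2}\nonumber\\
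&\le\sigma^2-\frac{\eta\tau}2+\frac{\mu^2\nu}{(1-\tau\sqrt{2\nu})^2},
\end{align}
which is negative under Eq.~\eqref{crit}. Hence $w$, and therefore $W$, takes negative values.

\textit{Proof of Eq.~\eqref{lobe}.} Let $J$ correspond to the first negative lobe of the Airy function, $z_2<z<z_1$. The tabulated values \cite{DLMF} are $z_1=-2.33811$, $z_2=-4.08795$, $\Ai'(z_1)=0.70121$ and $\Ai'(z_2)=-0.80311$. From $\Ai''=z\Ai$,
\begin{align}
m_1&=\int_{z_2}^{z_1}|z\Ai|\,dz=\big[\Ai'\big]_{z_2}^{z_1}=1.5043,\nonumber\\
m_2&=\int_{z_2}^{z_1}z^2|\Ai|\,dz=-\big[z\Ai'\big]_{z_2}^{z_1}=4.9226 .
\end{align}
Apply Jensen's inequality to the convex function $e^{-s|z|}/|z|$ with the weight $|z\Ai|/m_1$. This gives
\begin{equation}
-\int_JK\,dy\ge\frac{m_1^2}{m_2}\,e^{-s^3/3-sm_2/m_1},
\end{equation}
where $2m_1^2/m_2>0.919$ and $m_2/m_1<3.273$.

By Eq.~\eqref{Khat}, $\|K'\|_\infty\le1/\pi\sigma^2$. The function $b\mapsto\int_JK(y-b)\,dy$ thus has second derivative at most $2/\pi\sigma^2$ in modulus. Taylor's theorem at $b=0$, averaged over $b=\mu Y$, gives
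\begin{equation}
\int_Jw\,dy\le\int_JK\,dy+\frac{\mu^2\nu}{\pi\sigma^2},
\end{equation}
and Eq.~\eqref{lobe} follows.

\textit{Proof of Eq.~\eqref{all}.} We have $\|w-K\|_1\le\mu\,\E|Y|\,\|K'\|_1\le\mu\sqrt\nu\,\|K'\|_1$. By Eq.~\eqref{K}, the first term of Eq.~\eqref{all} equals $\|K\|_1$. Both $\|K\|_1$ and $\|K'\|_1$ are finite and continuous for $s,\ell>0$, because $\Ai$ and $\Ai'$ grow at most algebraically as $z\to-\infty$ and decay faster than any exponential as $z\to\infty$.

\end{document}
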